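\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On a Theorem of Mitra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the mapping torus of a fully irreducible automorphism of a free
group $H$ of finite rank. Mitra proved that if $G$ is hyperbolic, then the
finitely generated subgroups of infinite index in $H$ are quasiconvex in $G$.
We give a short proof by constructing a Lipschitz retraction of $G$ onto any
such subgroup. Given train track representatives, the construction needs
only covering spaces of graphs and projections in trees.
\end{abstract}

\maketitle

\section{Introduction}

The main result of \cite{mitra} carries a theorem of Scott and Swarup
\cite{SS} over from surface groups to free groups:

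\medskip

{\bf Theorem} \cite{mitra} {\it Suppose that $\phi$ is an aperiodic fully
irreducible automorphism of a free group $H$ of finite rank, and that
$G=H\rtimes_\phi\mathbb Z$ is hyperbolic. Then every finitely generated
subgroup of infinite index in $H$ is quasiconvex in $G$.}

\medskip

We give an elementary proof of the following form of it. The definitions are
recalled in Sections 2 and 3.

\medskip

{\bf Theorem \ref{main}} {\it Let $H$ be a free group of finite rank and let
$G=H\rtimes_\phi\mathbb Z$. Suppose that $\phi$ is fully irreducible or, more
generally, that $\phi$ is aperiodic and has no invariant free factor. Then
every finitely generated subgroup $H_1$ of infinite index in $H$ is
undistorted in $G$. In particular, if $G$ is hyperbolic, then $H_1$ is
quasiconvex in $G$.}

\medskip

The proof in \cite{mitra} combines four theorems: the existence of the
Cannon--Thurston map \cite{mitraCT}, the description of its fibers by ending
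laminations \cite{mitraEL}, the comparison of these with the train track
laminations, due to Kapovich and Lustig \cite{KL}, and the theorem of
Bestvina, Feighn and Handel \cite{BFH} that $H_1$ carries no leaf of the
latter. Later proofs occur within more general work. Dowdall and Taylor
\cite{DT} use the co-surface graph, Mj and Rafi \cite{MR} use ending
laminations and $\mathbb R$-trees, and Ghosh \cite{ghosh} uses ending
laminations and completely split relative train tracks.

We use none of these results. Apart from the existence of train track
representatives, which is built into the hypothesis of aperiodicity, we
assume only textbook facts. Hyperbolicity enters in the last line, to pass
from undistorted to quasiconvex.

\medskip

Here is the idea. Take a path in the Cayley graph of $G$ between two elements
of $H_1$, and push it into the fiber $H$. On one side of $H$ do this by
iterating a train track map for $\phi$, and on the other side by iterating
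one for $\phi^{-1}$. An edge of the path may become very long, but it becomes
a concatenation of a \emph{bounded number} of leaf segments. A leaf segment
has bounded overlap with the subtree spanned by $H_1$. So after projection to
this subtree every edge has bounded length again, and we get a path in $H_1$
at most a constant times as long as the original one. The overlap is bounded
in Section 2, by counting lifts, and the projection is carried out in
Section 3.

\medskip

Several of the ingredients have precedents. Lemma \ref{turns} and its proof
go back to Bestvina and Handel \cite{BH}; see \cite[Proposition 4.1]{kap}.
Proposition \ref{overlap} is a finite form of \cite[Proposition 2.4]{BFH}.
The proof given there (see also \cite[Proposition 4.2]{kap}) passes to a
finite cover by M.~Hall's theorem and studies a lift of a power of the train
track map. We instead choose a leaf segment with fewest lifts. This is the
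device of words of minimal rank from automata theory \cite{BPR}, and a
connectedness condition like that of Lemma \ref{turns} is put to related use
in \cite{berthe}. The decomposition of the iterates of a fixed path into
boundedly many leaf segments is standard, and serves in
\cite[Proposition 4.4]{kap} to rule out periodic free factors. Finally,
retractions assembled from nearest point projections in fibers appear in
\cite{mitraCT} and \cite[Lemma 4.1]{mut}, where the target meets every fiber.
What we add is the count of lifts, and the observation that two train track
maps give a retraction onto $H_1$ itself.

\section{Leaf Segments}

Throughout, $H$ is a free group of finite rank and $\phi$ is an automorphism
of $H$. We take the rank to be at least two, since otherwise a subgroup of
infinite index is trivial. The reverse of an oriented edge or edge path
$\sigma$ is written $\bar\sigma$, and $|\sigma|$ is its number of edges.

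\medskip

{\bf Definition:} An {\it invariant free factor} of $\phi$ is a nontrivial
proper free factor $A$ of $H$ such that $\phi(A)$ is conjugate to $A$. If no
positive power of $\phi$ has one, $\phi$ is {\it fully irreducible}.

\medskip

{\bf Definition:} Let $X$ be a finite connected graph with $\pi_1X$
identified with $H$. A {\it train track representative} of $\phi$ is a
homotopy equivalence $f:X\to X$ that induces the outer class of $\phi$ and
sends vertices to vertices, such that $f^n(e)$ is a nontrivial reduced edge
path for every edge $e$ and every $n\geq1$. It is {\it aperiodic} if there is
$k\geq1$ such that each path $f^k(e)$ crosses every edge of $X$; that is, a
power of the transition matrix is positive. As in \cite{mitra}, $\phi$ is
{\it aperiodic} if both $\phi$ and $\phi^{-1}$ have aperiodic train track
representatives.

\medskip

Every fully irreducible automorphism is aperiodic
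(\cite[Theorem 1.7]{BH}, together with \cite[Lemma 2.4]{kap}). For the rest
of this section, $\phi$ has no invariant free factor and $f:X\to X$ is an
aperiodic train track representative of $\phi$, with $k$ as above.

\medskip

{\bf Definition:} A {\it leaf segment} is a nontrivial edge path that is a
subpath of $f^n(e)$ for some oriented edge $e$ and some $n\geq0$.

\medskip

Leaf segments are reduced, and if $\sigma$ is a leaf segment, then so are
$\bar\sigma$ and $f(\sigma)$. There are arbitrarily long leaf segments, since
$X$ has at least two edges and so $|f^{jk}(e)|\geq2^j$.

Let $\sim$ be the equivalence relation on oriented edges generated by
declaring $e\sim e'$ whenever $\bar ee'$ is a leaf segment. Equivalent edges
have the same initial vertex. The converse says that the Whitehead graphs of
$f$ are connected.

\begin{lemma}\label{turns}
Oriented edges with the same initial vertex are equivalent.
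\end{lemma}

\begin{proof}
Let $X'$ be the graph with the same edges as $X$ whose vertices are the
equivalence classes, the edge $e$ running from $[e]$ to $[\bar e]$. Let
$q:X'\to X$ be the natural map. Every leaf segment is a reduced path in $X'$.
Thus $X'$ is connected, because some leaf segment crosses every edge, and
$X'$ is not a tree, because leaf segments can be arbitrarily long.

If $\bar ee'$ is a leaf segment, then so is $\overline{f(e)}f(e')$, and hence
the first edges of $f(e)$ and $f(e')$ are equivalent. Therefore
$e\mapsto f(e)$ defines a continuous map $f':X'\to X'$, with $qf'=fq$.

The graph $X$ arises from $X'$ by $m\geq0$ successive identifications of two
distinct vertices. So $q_*$ is injective and $H=A*F_m$, where
$A=q_*\pi_1X'\neq1$ and $F_m$ is free of rank $m$. Since $qf'=fq$, some
conjugate of $\phi(A)$ lies in $A$. This conjugate is a free factor of $H$,
hence of $A$, and it has the same rank as $A$, so it equals $A$. As $\phi$
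has no invariant free factor, $m=0$.
\end{proof}

\begin{prop}\label{overlap}
Let $X_1\to X$ be a connected covering of infinite degree and let $Y$ be a
finite subgraph of $X_1$. There is a constant $D$ such that every leaf
segment with a lift contained in $Y$ has length at most $D$.
\end{prop}

\begin{proof}
For an edge path $\sigma$ in $X$, let $I(\sigma)$ be the set of initial
vertices of those lifts of $\sigma$ that lie in $Y$, and let
$N(\sigma)=\#I(\sigma)<\infty$ be the number of these lifts. Then
$N(\bar\sigma)=N(\sigma)$. By uniqueness of path lifting,
$N(\sigma)\leq N(\tau)$ whenever $\tau$ is a subpath of $\sigma$.

Choose a leaf segment $\tau$ for which $d=N(\tau)$ is least. Say $\tau$ is a
subpath of $f^j(e_0)$, and put $n=j+k$. Then every path $f^n(e)$ contains
$\tau$ or $\bar\tau$. By minimality,
\[
N(f^n(\sigma))=d\quad\text{for every leaf segment }\sigma.
\]
Suppose $\bar ee'$ is a leaf segment. The lifts of
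$f^n(\bar ee')=\overline{f^n(e)}f^n(e')$ that lie in $Y$ correspond to the
points of $I(f^n(e))\cap I(f^n(e'))$. So the sets $I(f^n(e))$, $I(f^n(e'))$
and their intersection all have $d$ elements, and the two sets are equal. By
Lemma \ref{turns}, $I(f^n(e))$ depends only on the initial vertex $v$ of $e$.
Call it $I_v$. It is a finite subset of the fiber over $f^n(v)$.

Let $e$ run from $v$ to $w$. A lift of $f^n(e)$ starting in $I_v$ lies in
$Y$, so it ends in $I(f^n(\bar e))=I_w$. Hence for every edge loop $\gamma$
at $v$, a lift of $f^n(\gamma)$ starting in $I_v$ ends in $I_v$. Since $f^n$
is a homotopy equivalence, this says that $I_v$ is invariant under the action
of $\pi_1(X,f^n(v))$ on the fiber. That action is transitive and the fiber is
infinite, so $I_v$ is empty.

Thus no path $f^n(e)$ has a lift in $Y$. Put $D=2\max_e|f^n(e)|$. A leaf
segment longer than $D$ is a subpath of some $f^m(e')$ with $m>n$. This is a
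concatenation of paths $f^n(e)$, and the segment contains one of them
entirely. So it has no lift in $Y$.
\end{proof}

\section{Extensions of Free Groups}

Write $G=\langle H,t\mid tht^{-1}=\phi(h),\ h\in H\rangle$. Fix a finite
generating set $S$ of $H$, and let $\Gamma_G$ be the Cayley graph of $G$ for
$S\cup\{t\}$, with metric $d_G$. Let $H_1\leq H$ be finitely generated and of
infinite index, with word metric $d_1$.

\medskip

{\bf Definition:} $H_1$ is {\it undistorted} in $G$ if there is a constant
$K$ such that $d_1(1,a)\leq Kd_G(1,a)$ for all $a\in H_1$.

\medskip

The group $G$ is the union of the two monoids
\[
G_+=\{ht^n:h\in H,\ n\geq0\},\qquad G_-=\{ht^{-n}:h\in H,\ n\geq0\},
\]
which meet in $H$. Every edge of $\Gamma_G$ has both ends in $G_+$ or both
ends in $G_-$. We retract one half at a time.

\begin{lemma}\label{half}
Suppose that $\phi$ has an aperiodic train track representative and no
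invariant free factor. Then there are a map $r_+:G_+\to H_1$ and a constant
$C$ such that:
\begin{enumerate}
\item $r_+(1)=1$, and $r_+(ag)=ar_+(g)$ for all $a\in H_1$, $g\in G_+$;
\item $d_1(r_+(g),r_+(g'))\leq C$ if $g,g'\in G_+$ are adjacent in
$\Gamma_G$;
\item $r_+(hs)=r_+(h)$ for all $s\in S$ and all $h\in H$ outside finitely
many right cosets of $H_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:X\to X$ be the representative and let $T$ be the universal cover of
$X$, with edges of length one. Choose the lift $\tilde f:T\to T$ that
satisfies $\tilde f(hx)=\phi(h)\tilde f(x)$ for $h\in H$. Then the monoid
$G_+$ acts on $T$ by
\[
(ht^n)x=h\tilde f^n(x).
\]

Fix a vertex $o$ and let $T_1$ be the smallest subtree containing $H_1o$. As
$H_1$ is finitely generated, $Y=H_1\backslash T_1$ is a finite subgraph of
the infinite covering $H_1\backslash T$ of $X$. Let $D$ be the constant given
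by Proposition \ref{overlap}. Choose a finite set $V\ni o$ of representatives
for the $H_1$-orbits of vertices of $T_1$.

For a vertex $x$ of $T$, the vertex of $T_1$ nearest to $x$ is uniquely of
the form $av$ with $a\in H_1$ and $v\in V$. Put $\rho(x)=a$. The map $\rho$
is $H_1$-equivariant. It takes the same value at the two ends of an edge not
in $T_1$. Since $Y$ is finite, its values at the two ends of an edge of $T_1$
are at distance at most some constant $L$. So for all vertices $x,y$ of $T$,
\begin{equation}\tag{$*$}
d_1(\rho(x),\rho(y))\leq L\cdot\#\{\text{edges of }[x,y]\text{ lying in }T_1\}.
\end{equation}
Define $r_+(g)=\rho(go)$. Property (1) is immediate.

Let $g=ht^n\in G_+$ and let $[x,y]$ be an edge of $T$, lying over the edge
$e$ of $X$. Its image under $g$ is a lift of the reduced path $f^n(e)$, and
so is the geodesic $[gx,gy]$. The edges of this geodesic that lie in $T_1$,
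if there are any, form a subpath, whose image in $Y$ is a lift of a leaf
segment. Hence there are at most $D$ of them. By $(*)$ and the triangle
inequality,
\[
d_1(\rho(gx),\rho(gy))\leq LD\,d_T(x,y)
\]
for all $g\in G_+$ and all vertices $x,y$. Taking $x=o$ and $y=so$, where
$s\in S\cup\{t\}$, gives (2) with $C=LD\max_s d_T(o,so)$.

Finally, suppose that $r_+(hs)\neq r_+(h)$, with $h\in H$ and $s\in S$. By
$(*)$, we have $hx\in H_1v$ for some vertex $x$ of $[o,so]$ and some
$v\in V$. There are finitely many such pairs $(x,v)$, and each determines the
coset $H_1h$ because $H$ acts freely on $T$. This proves (3).
\end{proof}

It remains to join the two halves along $H$.

\begin{theorem}\label{main}
Let $H$ be a free group of finite rank and let $G=H\rtimes_\phi\mathbb Z$.
Suppose that $\phi$ is fully irreducible or, more generally, that $\phi$ is
aperiodic and has no invariant free factor. Then every finitely generated
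subgroup $H_1$ of infinite index in $H$ is undistorted in $G$. In particular,
if $G$ is hyperbolic, then $H_1$ is quasiconvex in $G$.
\end{theorem}

\begin{proof}
The hypothesis holds for $\phi^{-1}$ as well as for $\phi$. Applying Lemma
\ref{half} to $(\phi,t)$ and to $(\phi^{-1},t^{-1})$ gives maps
$r_\pm:G_\pm\to H_1$ with properties (1)--(3), for a common constant $C$.

For $h\in H$ put $\delta(h)=d_1(r_+(h),r_-(h))$. By (1), $\delta$ is a
function on the vertices of the Schreier graph of $H_1\backslash H$ with
respect to $S$. By (3), it changes value across only finitely many edges. The
graph is connected, so deleting these edges leaves finitely many components.
Hence $\delta$ is bounded, say by $B$.

Let $r:G\to H_1$ equal $r_+$ on $G_+$ and $r_-$ elsewhere. On $G_-$ it is
within $B$ of $r_-$. So by (2), $r$ sends adjacent vertices of $\Gamma_G$ to
points at distance at most $C+2B$. By (1), $r$ is the identity on $H_1$.
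Therefore
\[
d_1(1,a)=d_1(r(1),r(a))\leq(C+2B)\,d_G(1,a)\qquad\text{for all }a\in H_1,
\]
and $H_1$ is undistorted. A finitely generated undistorted subgroup of a
hyperbolic group is quasiconvex, by the stability of quasigeodesics
\cite[Corollary III.$\Gamma$.3.6]{BrH}.
\end{proof}

{\bf Remark:} Where the theorem is restated in Section 3 of \cite{mitra},
only aperiodicity is mentioned, irreducibility having been assumed earlier in
that section. Theorem \ref{main} covers that statement too. Indeed, for
hyperbolic $G$ the absence of invariant free factors is necessary for the
conclusion. An invariant free factor is infinite, finitely generated and of
infinite index in $H$, and it is normalized by some element $ht$. It
therefore has infinite index in its normalizer, and so is not quasiconvex
\cite[Section III.$\Gamma$.3]{BrH}.

\end{document}
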